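\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact barrier and rate for vortex nucleation by a rotating thermal gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the entry of the first vortex into a weakly interacting condensate that exchanges atoms with a rapidly rotating thermal cloud. Linear theory predicts a surface instability above the Landau frequency $\Omega_c$. We treat the nonlinear problem, with thermal noise and arbitrary damping, in the lowest Landau level. Below $\Omega_c$ we show that vortex entry is opposed by a free energy barrier equal to exactly $8\hbar^2(\Omega_c-\Omega)^2/\kappa$, where $\kappa$ is the interaction energy of a pair of atoms. We find the transition state and the low-temperature nucleation rate, including its prefactor. Above $\Omega_c$ we construct exact solutions that start as growing surface modes and end as a single vortex on the trap axis.
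\end{abstract}

\maketitle

A Bose condensate can acquire vortices without being stirred, if it is grown inside a thermal cloud that is already rotating \cite{Haljan}. Williams \emph{et al.} \cite{Williams} explained this by showing that the exchange of atoms with a cloud rotating at frequency $\Omega$ damps a surface mode of frequency $\omega_m$ and angular momentum $m$ at a rate proportional to $\omega_m-m\Omega$. Damping thus turns into growth above the Landau frequency $\Omega_c=\min_m\omega_m/m$ \cite{Dalfovo,Anglin}. Being linear, this theory cannot show that a vortex results, and it says nothing about nucleation below $\Omega_c$. The nonlinear stage has since been followed in simulations \cite{Tsubota,Penckwitt,Bradley} and in an expansion about the threshold for large condensates \cite{Carretero,Tzou}. The barrier to vortex entry has been estimated at fixed atom number, using trial functions \cite{Kramer} or perturbation theory \cite{Weak}. To our knowledge, neither an exact solution describing nucleation by a rotating cloud nor an explicit nucleation rate has been given.

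In this letter we obtain both for a condensate confined to the lowest Landau level (LLL). This is the regime in which a growing condensate first meets the Landau criterion when $\Omega$ is close to the radial trap frequency. We find that a vortex can enter below $\Omega_c$ by a process in which the \emph{atom number} fluctuates up to the value at which the criterion is satisfied. We prove that no other route has a lower barrier, and we evaluate the rate. We build on three known properties of an \emph{isolated} LLL gas. Its lowest interaction energy is linear in the angular momentum up to one unit per atom \cite{Bertsch,Smith}, there is a corresponding sharp inequality for the mean-field energy \cite{Schwinte,Craps}, and its Hamiltonian dynamics preserves a family of one-vortex states \cite{Biasi,Gerard}. We rederive these in the form needed to include the thermal cloud.

We set $\hbar=k_B=1$ and consider an axisymmetric harmonic trap with frequencies $\omega_\perp,\omega_z$ and oscillator lengths $d_\perp,d_z$. The LLL orbitals $|k\rangle$, $k\geq0$, are proportional to $w^ke^{-|w|^2/2}$ times the axial ground state, with $w=(x+iy)/d_\perp$. A state is specified by the entire function $f(w)=\sum_kc_kw^k/\sqrt{k!}$, on which $a=\partial_w$, $a^\dagger=w$ and $\hat L=a^\dagger a$ act. Writing $\langle X\rangle=\langle f|X|f\rangle$, we define the atom number $N=\langle1\rangle$, the angular momentum $L=\langle\hat L\rangle$ and the dipole moment $Z=\langle a\rangle$. The Gross-Pitaevskii free energy in the frame of the cloud is
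\begin{equation}
F=\epsilon L-\mu N+\frac{\kappa}{2}\langle f\otimes f|P_0|f\otimes f\rangle ,
\label{F}
\end{equation}
where $\epsilon=\omega_\perp-\Omega>0$ and $\kappa=\sqrt{2/\pi}\,(a_s/d_z)\omega_\perp$, with $a_s>0$ the scattering length. The chemical potential $\mu>0$ of the cloud is measured from the level $k=0$, including the shift due to the thermal mean field, which we take to be uniform. The operator $P_j$ projects a pair of atoms onto relative angular momentum $j$. The nonzero elements of $P_0$, those with $k+l=k'+l'$, are
\begin{equation}
\langle k,l|P_0|k',l'\rangle=\frac{(k+l)!}{2^{k+l}\sqrt{k!\,l!\,k'!\,l'!}} .
\label{P0}
\end{equation}
The restriction to the LLL requires $\mu\ll\omega_\perp,\omega_z$.

As in Ref.~\cite{Williams}, the cloud is held in rigid rotation at temperature $T$. The collisions that transfer atoms then lead to the stochastic projected Gross-Pitaevskii equation \cite{Bradley}
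\begin{equation}
\dot c_k=-\nu\,\frac{\partial F}{\partial c_k^*}+\sqrt{2\gamma T}\,\zeta_k(t),\qquad\nu=\gamma+i .
\label{SGPE}
\end{equation}
Here $\gamma>0$ is the dimensionless damping and the $\zeta_k$ are independent complex white noises of unit strength. The stationary distribution is proportional to $e^{-F/T}$. The cutoff on $k$ is sent to infinity after the low-temperature limit is taken. Without noise, $F$ decreases strictly along every nonstationary solution.

The vortex-free state is $f=\sqrt{N_0}$, with $N_0=\mu/\kappa$. Linearizing about it gives $\dot c_m=-\nu E_mc_m$ for $m\geq1$, where
\begin{equation}
E_m=\omega_m-m\Omega=m\epsilon-\mu(1-2^{1-m}).
\label{Em}
\end{equation}
The damping rate $\gamma E_m$ has the form found in Ref.~\cite{Williams}. The modes $m=2$ and $m=3$ are the first to become unstable, at $\Omega_c=\omega_\perp-\mu/4$.

To go beyond linear order, we use the relative angular momentum of a pair, $\hat\jmath=(a_1^\dagger-a_2^\dagger)(a_1-a_2)/2$. Its expectation value in $f\otimes f$ is $NL-|Z|^2$. Only even $j$ occur for bosons, so that
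\begin{equation}
P_0=1-\frac{\hat\jmath}{2}+\hat R,\qquad\hat R=\sum_{j=4,6,\dots}\Big(\frac j2-1\Big)P_j\geq0 .
\label{identity}
\end{equation}
With $R=\langle f\otimes f|\hat R|f\otimes f\rangle$ and $F_0(N)=\kappa N^2/2-\mu N$, Eq.~(\ref{F}) becomes
\begin{equation}
F=F_0(N)+\Big(\epsilon-\frac{\kappa N}{4}\Big)L+\frac\kappa4|Z|^2+\frac\kappa2R .
\label{F2}
\end{equation}

The states with $R=0$ are easily found. The pair wavefunction is $f(u+v)f(u-v)$, with $u=(w_1+w_2)/2$ and $v=(w_1-w_2)/2$, and $P_j$ selects the term in $v^j$. Hence $R=0$ if and only if this product is at most quadratic in $v$. Choose $u$ with $f(u)\neq0$. Each zero of $f$ then gives two zeros in $v$, so $f$ has at most one zero. Since $f$ is of order at most two, it has the form $(b_0+b_1w)e^{pw+rw^2}$, and the factor $e^{2rv^2}$ in the product forces $r=0$. The zero set of $R$ is therefore the family $\mathcal M$ of states
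\begin{equation}
f(w)=(b_0+b_1w)\,e^{pw}.
\label{M}
\end{equation}

The magnetic translation $\mathcal T_ph(w)=e^{-|p|^2/2+pw}h(w-p^*)$ is unitary and sends $a$ to $a+p$. Acting on both atoms, it commutes with every $P_j$. The state (\ref{M}) is $e^{|p|^2/2}\mathcal T_p(b+b_1w)$ with $b=b_0+p^*b_1$, which gives
\begin{gather}
N=e^{|p|^2}(|b|^2+|b_1|^2),\quad Z=Np+e^{|p|^2}b^*b_1,\nonumber\\
L=N\sigma^2+\frac{|Z|^2}{N},\quad\sigma\equiv\frac{|b_1|^2}{|b|^2+|b_1|^2}.
\label{NZL}
\end{gather}
Up to a phase and a rotation, the states of $\mathcal M$ with $Z=0$ are
\begin{equation}
f=\sqrt N\,\mathcal T_{-s}\chi,\qquad\chi=\sqrt{1-\sigma}+\sqrt\sigma\,w ,
\label{valley}
\end{equation}
where $s=\sqrt{\sigma(1-\sigma)}$. They have a vortex at radius $d_\perp(1+\sigma)\sqrt{(1-\sigma)/\sigma}$, which moves from infinity to the axis as $\sigma$ goes from 0 to 1. Replacing $a$ by $a-s$ and averaging in $\chi$, we find their moments per atom,
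\begin{gather}
\overline{\hat L}=\sigma^2,\quad\overline{a^2}=-s^2,\quad\overline{a^\dagger a^2}=-2s\sigma^2,\nonumber\\
\overline{\hat L^2}=\sigma^4+2\sigma^2(1-\sigma)(1+2\sigma).
\label{moments}
\end{gather}

We now consider the noise-free dynamics. Because $R\geq0$ vanishes on $\mathcal M$, its gradient vanishes there too. On $\mathcal M$, Eq.~(\ref{SGPE}) thus reduces to $\dot f=-\nu Kf$, with
\begin{gather}
K=\alpha+\beta\hat L+\frac\kappa4(Za^\dagger+Z^*a),\label{K}\\
\alpha=\kappa N-\mu-\frac{\kappa L}{4},\qquad\beta=\epsilon-\frac{\kappa N}{4}.\nonumber
\end{gather}
Substituting (\ref{M}) and matching powers of $w$, we obtain a closed system,
\begin{align}
\dot p&=-\nu(\beta p+\kappa Z/4),\nonumber\\
\dot b_0&=-\nu\big[(\alpha+\kappa Z^*p/4)b_0+\kappa Z^*b_1/4\big],\label{ODE}\\
\dot b_1&=-\nu(\alpha+\beta+\kappa Z^*p/4)b_1 .\nonumber
\end{align}
For $\gamma=0$ these are the equations of Biasi \emph{et al.} \cite{Biasi}. We see that the reduction remains exact for any damping, even if $\mu$, $\Omega$ and $\gamma$ vary in time. In what follows we keep them constant. Averages of fixed operators evolve according to
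\begin{equation}
\frac{d\langle X\rangle}{dt}=-\gamma\langle\{X,K\}\rangle-i\langle[X,K]\rangle .
\label{Ehr}
\end{equation}

The stationary states in $\mathcal M$ satisfy $Kf=0$. Since $\langle[a,K]\rangle=\epsilon Z$, they all have $Z=0$. If $\beta\neq0$, then $f$ is an eigenfunction of $\hat L$. Apart from $f=0$, this leaves the vortex-free state and the centered vortex $\sqrt{N_1}\,w$, with $N_1=2(\mu-\epsilon)/\kappa$. If $\beta=0$, then $\alpha=0$ as well, and $f$ is the state (\ref{valley}) with
\begin{equation}
N=N_*\equiv\frac{4\epsilon}{\kappa},\qquad\sigma^2=\sigma_*^2\equiv4-\frac\mu\epsilon .
\label{saddle}
\end{equation}
This is a distinct solution only in the window $\mu/4<\epsilon<\mu/3$, which lies just below $\Omega_c$.

On $\mathcal M$ we have $F\geq\kappa N^2/4+\epsilon L-\mu N$. Along a solution with $F<0$, therefore, $N$ and $L$ are bounded and $N$ stays away from zero, so that $p$, $b_0$ and $b_1$ are bounded by (\ref{NZL}). As $F$ is a strict Lyapunov function, each such solution approaches one of the stationary states just listed, up to a phase and a rotation.

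This settles the fate of the instability within $\mathcal M$. Let $\Omega>\Omega_c$ and put $q=-b_1/b_0$. Near the vortex-free state $Z\simeq N_0(p-q)$, and (\ref{ODE}) gives
\begin{equation}
\dot q\simeq\nu(\Omega-\Omega_c)q,\qquad\dot p-\dot q\simeq-\nu\epsilon(p-q).
\end{equation}
There is thus an orbit that leaves this state at $t=-\infty$ with $p\simeq q\propto e^{\nu(\Omega-\Omega_c)t}$. At early times $f\propto1-q^2w^2/2-q^3w^3/3+\cdots$, which displays the $m=2$ and $m=3$ modes growing at the rates given by (\ref{Em}). These two modes together describe one vortex at $w=1/q$, spiralling in from infinity. Along the orbit $F<F_0(N_0)<0$, and the only stationary state of $\mathcal M$ in this range is the centered vortex. \emph{For every $\gamma>0$ and $\Omega_c<\Omega<\omega_\perp$, this exact solution therefore connects the vortex-free condensate to a single vortex on the axis.}

About the centered vortex, the modes $k\geq3$ decouple and have energies $(k-1)\epsilon-(\mu-\epsilon)[1-(k+1)2^{1-k}]$. They are all positive for $\epsilon>5\mu/37$, the limit being set by $k=5,6$. The modes $k\leq2$ are tangent to $\mathcal M$, where (\ref{F2}) and (\ref{NZL}) show that $F$ has a nondegenerate minimum, apart from the phase, when $\epsilon<\mu/3$. This is the known stability range \cite{Linn,Gerard}, expressed at fixed $\mu$. In this range the vortex is an attractor. All initial states close enough to a point of our orbit, whether in $\mathcal M$ or not, then end in the vortex as well.

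The motion is especially simple for weak damping. By (\ref{Ehr}), $\dot Z=-i\epsilon Z+O(\gamma)$. The driving term turns with the density pattern at frequency $\beta\neq\epsilon$, so a dipole moment that starts at $O(\gamma)$ remains so on the damping time scale. Using (\ref{moments}) in (\ref{Ehr}), we then find, up to terms of order $\gamma^2$,
\begin{align}
\dot\sigma&=2\gamma\,[\Omega-\Omega_c(N)]\,\sigma(1-\sigma)(1+2\sigma),\nonumber\\
\dot N&=2\gamma N\big[\mu-\epsilon\sigma^2-\kappa N(1-\sigma^2/2)\big].
\label{planar}
\end{align}
Here $\Omega_c(N)=\omega_\perp-\kappa N/4$ is the Landau frequency for the instantaneous atom number. The first equation extends the linear growth law of Ref.~\cite{Williams} all the way to a centered vortex.

We turn to the window $\mu/4<\epsilon<\mu/3$, in which both the vortex-free state and the vortex are linearly stable and $N_0<N_*<N_1$. We no longer restrict $f$ to $\mathcal M$. Equation~(\ref{F2}) can be rearranged as
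\begin{equation}
F=F_0(N)+\beta\Big(L-\frac{|Z|^2}{N}\Big)+\frac{\epsilon|Z|^2}{N}+\frac\kappa2R .
\label{F3}
\end{equation}
For $N\leq N_*$ we have $\beta\geq0$, and $NL\geq|Z|^2$ by the Schwarz inequality. Hence $F\geq F_0(N)$, and the vortex-free state is the absolute minimum of $F$ in the ball $N\leq N_*$. Any continuous path from it to the vortex must cross the sphere $N=N_*$, on which $F\geq F_*\equiv F_0(N_*)$.

This bound is attained. One may raise $N$ from $N_0$ to $N_*$ at $\sigma=0$, then bring the vortex in along (\ref{valley}) at constant $F=F_*$, and finally lower $F$ by letting $N$ grow to $N_1$ at $\sigma=1$. The barrier is therefore exactly
\begin{equation}
\Delta F=F_*-F_0(N_0)=\frac{(4\epsilon-\mu)^2}{2\kappa}=\frac{8(\Omega_c-\Omega)^2}{\kappa}.
\label{barrier}
\end{equation}

The transition state is unique up to symmetries. On the sphere, $F=F_*$ only if $Z=R=0$, that is, only for the states (\ref{valley}). At these states the gradient of $F$ is radial, with $\partial F/\partial N=\epsilon(\sigma_*^2-\sigma^2)$. The region $F<F_*$ thus touches the sphere from inside only for $\sigma\leq\sigma_*$, and from outside only for $\sigma\geq\sigma_*$. The two parts meet only at the stationary state (\ref{saddle}). The vortex, which has $F=-(\mu-\epsilon)^2/\kappa$, lies below the vortex-free state when $\epsilon<(1-1/\sqrt2)\mu$. At fixed $N$ this frequency and both ends of the window would coincide \cite{Bertsch,Linn}. The bistability is due entirely to the exchange of atoms with the cloud.

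For the rate we use Langer's result \cite{Langer}. For a Langevin equation with stationary distribution $e^{-F/T}$, the rate of escape over a saddle with one unstable direction is, as $T\to0$,
\begin{equation}
\Gamma_{\rm nuc}=\frac{\lambda_+}{2\pi}\,\frac{\mathcal Z_*}{\mathcal Z_0}.
\label{Langer}
\end{equation}
Here $\lambda_+$ is the growth rate of the noise-free motion at the saddle, and $\mathcal Z_*$ and $\mathcal Z_0$ are the Gaussian approximations to $\int e^{-F/T}\prod_kd^2c_k$ at the saddle and at the minimum. The negative curvature is replaced by its absolute value, and symmetry directions are integrated exactly. From here on $\sigma$ stands for $\sigma_*$.

Since $\alpha=\beta=Z=R=0$ at the saddle, a perturbation $f\to f+h$ changes (\ref{F2}) at second order by
\begin{equation}
\begin{split}
\delta^2F={}&\frac\kappa2\delta N^2-\frac\kappa4\delta N\,\delta L+\frac\kappa4|\delta Z|^2\\
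&+\frac\kappa2\big\|\hat R^{1/2}(f\otimes h+h\otimes f)\big\|^2 .
\end{split}
\label{Hess}
\end{equation}
Let $\mathcal V$ be the tangent space of $\mathcal M$, spanned by $\mathcal T_{-s}|k\rangle$ with $k=0,1,2$. It contains $f$, $\hat Lf$, $af$ and $a^\dagger f$, so the first line of (\ref{Hess}) involves only the part of $h$ in $\mathcal V$. The second line vanishes on $\mathcal V$ and involves only the part in $\mathcal V^\perp$. The fluctuation problem therefore separates exactly.

On $\mathcal V^\perp$, Eq.~(\ref{Hess}) is a Hermitian form $\langle h|A|h\rangle$, and $A$ is positive. To see this, translate $f$ to $\chi$ and suppose that the second line of (\ref{Hess}) vanishes. The terms in $v^4$ and $v^6$ then require $\chi h^{(j)}=j\sqrt\sigma\,h^{(j-1)}$ for $j=4,6$. The first condition gives $h'''=C\chi^4$, and the second gives $24C=72C$. Thus $h$ is a quadratic polynomial and belongs to $\mathcal V$. Since $A$ has a discrete spectrum, it is bounded away from zero. Consequently $\delta^2F$ has exactly one negative direction, lying in the $(\delta N,\delta L)$ plane.

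At $Z=0$ the Poisson brackets of $N$ and $L$ with each other and with $Z$ vanish, while that of $Z$ with $Z^*$ has modulus $N$. The measure on $\mathcal V$ is then $\frac14dN\,d\theta\,dL\,d\phi\,d^2Z/N_*$, where $\theta$ is the overall phase and $\phi$ the azimuth of the vortex. The angles give a factor $\pi^2$ and the dipole gives $\pi T/\epsilon$. The $(N,L)$ Hessian has determinant $-\kappa^2/16$ and gives $8\pi T/\kappa$. At the minimum, $c_0$ contributes $\pi\sqrt{2\pi T/\kappa}$ and each other mode contributes $\pi T/E_m$. With $E_1=\epsilon$ and $E_2=\sqrt{\kappa\Delta F/2}$, we obtain
\begin{equation}
\frac{\mathcal Z_*}{\mathcal Z_0}=4\mathcal D\sqrt{\frac{\pi\Delta F}{T}}\,e^{-\Delta F/T},\qquad\mathcal D=\frac{\prod_{k\geq3}E_k}{\det A}.
\label{Zratio}
\end{equation}

The operator $A$ can be read off from the Hermitian part of the second variation of (\ref{F}). In the translated basis it is $\epsilon(a^\dagger-s)(a-s)-\mu+8\epsilon\langle\chi|P_0|\chi\rangle$, where the average is over one atom of the pair. By (\ref{P0}) it is tridiagonal:
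\begin{align}
A_{kk}/\epsilon&=d_k\equiv k-4+\sigma+2^{2-k}[2+(k-1)\sigma],\nonumber\\
A_{k,k+1}/\epsilon&=-s\sqrt{k+1}\,(1-2^{2-k}).
\label{A}
\end{align}
Note that $A_{23}=0$, as the separation requires. The determinant $D_k$ of $A/\epsilon$ restricted to the levels $3,\dots,k$ obeys
\begin{equation}
D_k=d_kD_{k-1}-ks^2(1-2^{3-k})^2D_{k-2},
\label{rec}
\end{equation}
with $D_2=1$ and $D_3=d_3$.

The physical cutoff refers to the untranslated basis, and this affects the result. The operator (\ref{A}) and the diagonal operator (\ref{Em}) both differ from $B=\epsilon\hat L-\mu$ by trace-class terms. Their determinants relative to $B$ are therefore independent of the basis. In the translated basis, the $n\times n$ determinant of $B/\epsilon$ satisfies $B_{n+1}=(n+s^2-\mu/\epsilon)B_n-ns^2B_{n-1}$. This gives $\sum_nB_n\tau^n/n!=e^{s^2\tau}(1-\tau)^{\mu/\epsilon}$. The singularity at $\tau=1$ shows that, for large $n$, $B_n$ is $e^{s^2}$ times its untranslated value. Hence
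\begin{equation}
\mathcal D(\sigma)=e^{s^2}\lim_{n\to\infty}\frac1{D_n}\prod_{k=3}^n\big[k-(4-\sigma^2)(1-2^{1-k})\big].
\label{D}
\end{equation}

It remains to find $\lambda_+\equiv\gamma\epsilon\Lambda$. The unstable mode lies in $\mathcal V$, because $A>0$. We put $\delta N=N_*x_1$, $\delta L=N_*x_2$ and $\delta Z=N_*(x_3+ix_4)$, and linearize (\ref{Ehr}) with the help of (\ref{moments}):
\begin{align}
\Lambda x_1&=-2(4-\sigma^2)x_1+2x_2,\nonumber\\
\Lambda x_2&=-2\big(4\sigma^2-\overline{\hat L^2}\big)x_1+2\sigma^2x_2+8s\sigma^2x_3,\nonumber\\
\Lambda x_3&=-4s\sigma^2x_1-(1-2\sigma+4\sigma^2)x_3+x_4/\gamma,\nonumber\\
\Lambda x_4&=-(1+2\sigma)x_4-x_3/\gamma .
\label{lin}
\end{align}
Eliminating $x_2$, $x_3$ and $x_4$ gives
\begin{gather}
\Lambda^2+4(2-\sigma^2)\Lambda=8\sigma^2(1-\sigma)\Big(1+2\sigma-\frac{8\sigma^3}{\Xi}\Big),\nonumber\\
\Xi=\Lambda+1-2\sigma+4\sigma^2+\frac{1}{\gamma^2(\Lambda+1+2\sigma)} .
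\label{Lambda}
\end{gather}
Since $(1+2\sigma)(1-2\sigma+4\sigma^2)=1+8\sigma^3$, the right side of the first equation is positive at $\Lambda=0$, so a positive root exists. There is no other unstable root, because $\delta^2F$ decreases under the linearized motion and has only one negative direction. For $\gamma\ll1$,
\begin{equation}
\Lambda=2\Big[\sqrt{4-2\sigma^2+2\sigma^3-3\sigma^4}-2+\sigma^2\Big],
\label{Lweak}
\end{equation}
which also follows by linearizing (\ref{planar}).

The unstable eigenvector has $x_1\neq0$, so the two orbits leaving the saddle start on opposite sides of the sphere $N=N_*$. They lie in $\mathcal M$ and have $F<F_*<0$, so they cannot cross the sphere again. By our list of stationary states, one ends in the vortex-free state and the other in the centered vortex. Escape over this saddle is thus the nucleation of exactly one vortex. Combining (\ref{Langer}) and (\ref{Zratio}), we arrive at
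\begin{equation}
\Gamma_{\rm nuc}=\frac{2\gamma\epsilon\,\Lambda\,\mathcal D}{\sqrt\pi}\sqrt{\frac{\Delta F}{T}}\,\exp\Big[-\frac{8(\Omega_c-\Omega)^2}{\kappa T}\Big],
\label{rate}
\end{equation}
with $\sigma^2=4(\Omega_c-\Omega)/\epsilon$, $\mathcal D$ given by (\ref{D}) and $\Lambda$ by (\ref{Lambda}).

Equation~(\ref{rate}) is the central result of this letter. It gives the leading low-temperature rate for any damping and any $\Omega$ inside the bistable window, where linear theory predicts no nucleation at all. Close to $\Omega_c$ it simplifies. There $\Lambda\simeq\sigma^2$ for all $\gamma$. Eliminating the levels of (\ref{A}) from above, by $r_k=d_k-(A_{k,k+1}/\epsilon)^2/r_{k+1}$, we find to the orders needed
\begin{gather*}
r_6\simeq\frac{17}{8},\qquad r_5\simeq\frac54-\frac{45}{68}\sigma,\\
r_4\simeq\frac12-\frac\sigma2+\frac{18}{17}\sigma^2,\qquad r_3\simeq\frac{72}{17}\sigma^3 .
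\end{gather*}
Now $E_3=3\epsilon\sigma^2/4$, while the remaining factors in (\ref{D}) tend to one. Thus $\mathcal D\simeq17/(96\sigma)$ and
\begin{equation}
\Gamma_{\rm nuc}\simeq\frac{17\,\gamma\epsilon\sigma}{48\sqrt\pi}\sqrt{\frac{\Delta F}{T}}\,e^{-\Delta F/T}.
\label{near}
\end{equation}
Writing (\ref{rate}) as $\Gamma_0e^{-\Delta F/T}$, we see that in an observation time $t_0$ a vortex enters once $\Omega_c-\Omega$ falls to about $[\kappa T\ln(\Gamma_0t_0)/8]^{1/2}$. Up to the logarithm, the nucleation frequency is lowered from the Landau value by an amount proportional to $\sqrt T$.

The barrier (\ref{barrier}) and the ratio (\ref{Zratio}) depend only on $F$. They are unchanged by other Markovian couplings to the cloud that obey detailed balance, such as the number-conserving scattering of Ref.~\cite{Bradley}. Only $\lambda_+$ in the escape rate is affected. For weak coupling, the non-oscillating variables near the saddle obey $(\dot N,\dot L)=-M(\alpha,\beta)$, where $TM$ is the diffusion matrix of $N$ and $L$. Then $\lambda_+$ is the positive root of
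\begin{equation}
\lambda^2+\kappa\big(M_{NN}-\tfrac12M_{NL}\big)\lambda=\tfrac{1}{16}\kappa^2\det M .
\end{equation}
Scattering adds only to $M_{LL}$, and so speeds up the escape without lowering the barrier.

We should be clear about the limits of these results. The barrier and the orbits are exact for the model (\ref{F}) and (\ref{SGPE}), while the rate also relies on Langer's asymptotic formula. Above $\Omega_c$ we have not shown that every perturbation ends in a single vortex. We have neglected higher Landau levels, which give relative corrections of order $\mu/\omega_\perp$ and $\mu/\omega_z$ at fixed $\sigma$, and our solution does not extend to the Thomas-Fermi regime of Ref.~\cite{Williams}. The classical field description assumes $T\gg\epsilon$. The Gaussian approximation needs $T\ll\Delta F$, and near $\Omega_c$ it needs $T\ll\sigma^2\Delta F$, since the soft octupole mode has stiffness of order $\epsilon\sigma^3$ and population of order $N_*\sigma^3$.

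Where the two states have equal free energy, $\Delta F=(3-2\sqrt2)\epsilon^2/\kappa$. For $\Omega=0.95\omega_\perp$ and $a_s/d_z=10^{-3}$, typical of rubidium, this is only about $0.5\omega_\perp$. The barrier then gives no protection at the temperatures used in experiments, and the Landau frequency cannot be expected to control vortex entry. For $a_s/d_z=10^{-5}$, which would require a Feshbach resonance, the barrier is about $50\omega_\perp$ and activated behavior becomes possible.

In summary, we have carried the theory of a condensate in a rotating thermal gas from linear stability to the formation of a vortex, in the regime of weak interactions and rapid rotation. Above the Landau frequency, exact solutions join the unstable surface modes to a centered vortex. Below it, the exchange of atoms creates a bistable window, whose bottleneck is the surface on which the atom number reaches its Landau value. This fixes the barrier exactly and leads to an explicit rate for the entry of the first vortex.

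\end{document}
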